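\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\px}{\partial_x}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Per}{{\rm Per}}

\begin{document}

\title{{\bf Global Birkhoff coordinates for the KdV equation and their expansions in terms of paradifferential operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
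The Birkhoff map puts the periodic KdV Hamiltonian into exact normal form on the whole phase space. We prove that it is a paradifferential operator to every order: on $H^s_0$ with $s\ge N$, it equals $\cF\sum_{k=0}^N T_{b_k}\px^{-k}$ up to a remainder which gains $N+1$ derivatives. Its inverse and the transposed differential of its inverse have expansions of the same kind. All coefficients and remainders are real analytic and tame, and there is no smallness or finite gap assumption. Kappeler and Montalto obtained expansions to every order for coordinates which are defined near finite gap potentials and leave a cubic error in the Hamiltonian. We also show that this cubic error cannot be removed within their class of maps, and that the condition $s\ge N$ is optimal among integers.

\tableofcontents

\section{Introduction}

This paper concerns the coordinates which integrate the Korteweg--de Vries (KdV) equation
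\begin{equation}\label{kdv}
\partial_t q=-\px^3q+6q\px q=\px\nabla H^{kdv}(q),\qquad H^{kdv}(q)=\int_0^1\Big(\frac12(\px q)^2+q^3\Big)dx,
\end{equation}
on $\T=\R/\Z$. To treat quasi-linear perturbations of \eqref{kdv} in such coordinates, one needs the change of variables to be compatible with a symbolic calculus. We show that the global Birkhoff coordinates have this property.

Our notation follows \cite{KM}. Let $e_n=e^{2\pi\ii nx}$ and $\langle n\rangle=\max\{1,|n|\}$. The Sobolev space $H^s_\C$ consists of all $q=\sum q_ne_n$ with $\|q\|_s^2=\sum\langle n\rangle^{2s}|q_n|^2<\infty$. Its real subspace is $H^s$, a subscript $0$ indicates zero mean, and $L^2_0=H^0_0$. The spaces of sequences $(z_n)_{n\ne0}$ corresponding to $H^s_0$ and $H^s_{0,\C}$ under the Fourier transform $\cF q=(q_n)_{n\neq0}$ are denoted by $h^s_0$ and $h^s_{0,\C}$. Gradients and transposes refer to the bilinear forms $\int_0^1fg\,dx$ and $\sum z_nw_{-n}$. For $k\ge1$ we set $\px^{-k}e_n=(2\pi\ii n)^{-k}e_n$ if $n\ne0$, and $\px^{-k}1=0$. Sobolev indices are integers unless stated otherwise.

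Fix $0<\e_1<\e_2<1$ and a bounded, even, real function $\chi(\alpha,n)$ which equals $1$ for $|\alpha|\le\e_1(1+|n|)$ and $0$ for $|\alpha|\ge\e_2(1+|n|)$. The associated paraproduct is
$$
T_av=\sum_{\alpha,n\in\Z}\chi(\alpha,n)\,a_\alpha v_n\,e_{\alpha+n}.
$$

The Birkhoff map $\Phi:L^2_0\to h^0_0$ of Kappeler and P\"oschel \cite{KP} is a canonical, real analytic diffeomorphism. We write $\Psi=\Phi^{-1}$. The Hamiltonian ${\cal H}=H^{kdv}\circ\Psi$ is a function of the actions $I_n=z_nz_{-n}/(2\pi n)$ alone. Kappeler, Schaad and Topalov \cite{KST} proved that $\Psi-\cF^{-1}$ gains one derivative.

Kappeler and Montalto \cite[Theorem 1.1]{KM} obtained expansions to every order by replacing $\Psi$ with an approximation. Given a finite set $S_+\subset\N$, they use action-angle variables $(\theta_S,I_S)$ for the modes $|n|\in S_+$ and collect the other modes in $z_\bot$. For $I_S$ near a compact subset of $\R_{>0}^{S_+}$ and $\|z_\bot\|_0$ small, they construct a canonical real analytic map $\widetilde\Psi$ with values in $L^2_0$. It agrees with $\Psi$ at $z_\bot=0$ and satisfies
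\begin{equation}\label{KMexp}
\widetilde\Psi(\theta_S,I_S,z_\bot)=\Psi(\theta_S,I_S,0)+\cF^{-1}z_\bot+\sum_{k=1}^N\widetilde a_k\,\px^{-k}\cF^{-1}z_\bot+\widetilde\cR_N .
\end{equation}
The $\widetilde a_k$ are real analytic on the domain of $\widetilde\Psi$ with values in every $H^s$. The remainder is real analytic with values in $H^{s+N+1}$ when $z_\bot\in h^s_0$, $s\ge0$. In these coordinates $H^{kdv}$ is in normal form up to an error which is cubic in $z_\bot$.

Our main result gives expansions to every order for $\Psi$ itself. It thus removes both the cubic error and the restriction to a neighbourhood of finite gap potentials.

\begin{theorem}\label{main}
Let $s\ge N\ge1$. For $z\in h^s_0$ write $q=\Psi(z)$ and $u=\cF^{-1}z$. The following expansions hold on all of $h^s_0$, with coefficients independent of $N$ and $s$.
\begin{description}
\item[(AE1)] One has
$$
\Psi(z)=u+\sum_{k=1}^NT_{a_k(z)}\px^{-k}u+\cR_N(z;\Psi),\qquad
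\Phi(q)=\cF\Big[q+\sum_{k=1}^NT_{b_k(q)}\px^{-k}q\Big]+\cR_N(q;\Phi),
$$
with real analytic maps
$$
a_k:h^s_0\to H^{s+2-k},\qquad \cR_N(\cdot\,;\Psi):h^s_0\to H^{s+N+1},
$$
$$
b_k:H^s_0\to H^{s+2-k},\qquad \cR_N(\cdot\,;\Phi):H^s_0\to h_0^{s+N+1}.
$$
The first coefficients satisfy $\px a_1=2q$ and $b_1=-a_1$.

\item[(AE2)] For $\widehat q\in H^{s+1}_0$,
$$
d\Psi(z)^t[\widehat q]=\cF\Big[\widehat q+\sum_{k=1}^NT_{c_k(z)}\px^{-k}\widehat q+\sum_{k=1}^NT_{{\cal A}_k(z)[\widehat q]}\,\px^{-k-1}u\Big]+\cR_N(z;d\Psi^t)[\widehat q].
$$
Here $c_1=-a_1$. The maps $c_k$, ${\cal A}_k$, $\cR_N(\cdot\,;d\Psi^t)$ are real analytic on $h^s_0$, with values respectively in $H^{s+2-k}$ and in the spaces of bounded operators ${\cal B}(H^{s+1}_0,H^{s+2-k})$ and ${\cal B}(H^{s+1}_0,h_0^{s+N+2})$.

\item[(AE3)] The Hamiltonian ${\cal H}$ is in exact normal form, and there is an integer $\sigma_N\ge N$ such that for $s\ge\sigma_N$
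$$
\nabla{\cal H}(z)=\cF\Big[-\px^2u+\sum_{k=2}^Np_k(z)\,\px^{-k}u\Big]+\cR_N(z;\nabla{\cal H}).
$$
The maps $p_k:h^s_0\to\R$ and $\cR_N(\cdot\,;\nabla{\cal H}):h^s_0\to h_0^{s+N+1}$ are real analytic. The numbers $p_k(z)$ depend only on the actions and vanish for odd $k$.
\end{description}
\end{theorem}

\noindent
The expansions respect the involutions $(S_{rev}q)(x)=q(-x)$ and $({\cal S}_{rev}z)_n=z_{-n}$.

\medskip\noindent
{\bf Addendum to Theorem \ref{main}.} {\em Replace $z,q,\widehat q$ by ${\cal S}_{rev}z$, $S_{rev}q$, $S_{rev}\widehat q$. Then every coefficient $a$ standing in front of $\px^{-j}$ in {\bf (AE1)}--{\bf (AE3)} becomes $(-1)^jS_{rev}a$, and every remainder is replaced by its image under $S_{rev}$ or ${\cal S}_{rev}$.}

\medskip\noindent
To state the tame estimates, put
$$
\mathfrak t_{s,\sigma}(z;\widehat z_1,\dots,\widehat z_l)=\sum_{j=1}^l\|\widehat z_j\|_s\prod_{i\ne j}\|\widehat z_i\|_\sigma+\|z\|_s\prod_{j=1}^l\|\widehat z_j\|_\sigma .
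$$

\begin{theorem}\label{tame}
Let $s\ge N\ge1$, $1\le k\le N$, $M>0$, and let $z\in h^s_0$ satisfy $\|z\|_N\le M$. The following estimates hold with constants depending only on $s,N,M,l$ and $\chi$.
\begin{description}
\item[(Est1)] One has $\|a_k(z)\|_{s+2-k}\lesssim\|z\|_s$ and $\|\cR_N(z;\Psi)\|_{s+N+1}\lesssim\|z\|_N\|z\|_s$. For $l\ge1$, the $l$th differentials of these maps in directions $\widehat z_1,\dots,\widehat z_l$ are bounded, in the same norms, by $C\,\mathfrak t_{s,N}(z;\widehat z_1,\dots,\widehat z_l)$. The same is true for $b_k$ and $\cR_N(\cdot\,;\Phi)$, with $q$ in place of $z$.
\item[(Est2)] The $c_k$ obey the same estimates as the $a_k$. For $l\ge0$, the $l$th differentials in $z$ of ${\cal A}_k(z)[\widehat q]$ and $\cR_N(z;d\Psi^t)[\widehat q]$ are bounded in $H^{s+2-k}$ and $h_0^{s+N+2}$, respectively, by $C\,\mathfrak t_{s,N}(z;\px\widehat q,\widehat z_1,\dots,\widehat z_l)$.
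\item[(Est3)] If $s\ge\sigma_N$ and $\|z\|_{\sigma_N}\le M$, then $\|\cR_N(z;\nabla{\cal H})\|_{s+N+1}\lesssim\|z\|_s$. For $l\ge1$, the $l$th differential is bounded by $C\,\mathfrak t_{s,\sigma_N}(z;\widehat z_1,\dots,\widehat z_l)$.
\end{description}
\end{theorem}

In contrast to \eqref{KMexp}, the coefficients in {\bf (AE1)} have finite smoothness and we require $s\ge N$. Hence Theorem \ref{main} does not formally contain the theorem of \cite{KM}. The next result shows that some such change is forced by any improvement of the normal form, and that our threshold is the right one.

\begin{theorem}\label{sharp}
(i) Let $N\ge1$ and let $s$ be real with $0\le s<N-\frac12$. For no choice of the coefficients $a_k(z)\in H^1$ is the remainder $\cR_N(\cdot\,;\Psi)$ a $C^2$ map from a neighbourhood of $0$ in $h^s_0$ to $H^{s+N+1}$.

(ii) Let $\widetilde\Psi$ be any canonical real analytic map, defined for $\|z_\bot\|_0$ small, which agrees with $\Psi$ at $z_\bot=0$ and has an expansion \eqref{KMexp} with $N=2$ and the properties listed there. Then at every point $(\theta_S,I_S,0)$ of its domain, the Taylor term of $H^{kdv}\circ\widetilde\Psi$ of degree three in $z_\bot$ is not zero.
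\end{theorem}

\noindent
{\em Applications:} First, in Birkhoff coordinates the gradient of every Hamiltonian $\int_0^1f(x,q,\px q)\,dx$ has a paradifferential expansion on the whole phase space (Corollary \ref{quasilinear}). Second, at every $C^\infty$ potential, $d\Psi$ is a classical pseudodifferential operator, acting on Sobolev spaces of all real orders (Corollary \ref{smooth}). For finite gap potentials and $s\ge0$, this expansion is \cite[Theorem 2.1]{KM}. Third, let $q(t)$ solve \eqref{kdv} with $\|q(0)\|_N\le M$. The coordinates $z(t)=\Phi(q(t))$ rotate with constant frequencies, so $u(t)=\cF^{-1}z(t)$ solves a linear equation with constant coefficients and $\|z(t)\|_N$ is conserved. Therefore
$$
\sup_{t\in\R}\Big\|q(t)-u(t)-\sum_{k=1}^NT_{a_k(z(t))}\px^{-k}u(t)\Big\|_{2N+1}\lesssim\|q(0)\|_N^2 .
$$
The approximation in \cite[Theorem 1.1]{KST} has an error in $H^{N+1}$.

\medskip\noindent
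{\em Outline of the construction:} We cut $z$ into dyadic blocks and write $\Psi(z)$ as a telescoping sum, as in Meyer's proof \cite{Mey} of Bony's paralinearization theorem \cite{Bony}. The truncations are made in Birkhoff coordinates, so they correspond to finite gap potentials. Up to a quadratic error, each increment is $d\Psi$ at a potential whose open gaps have index at most $K$, applied to modes $|n|\gg K$. The quadratic error is controlled by \cite{KST} and by the fact that $\Psi$ commutes with translations. The main step is Proposition \ref{series}. It expresses the $n$th column of $d\Psi$ as a convergent power series in $1/n$, with bounds whose dependence on the number of gaps is explicit. These bounds allow us to let $K\to\infty$.

\medskip\noindent
{\em Comments:} (i) Subtracting from {\bf (AE1)} its value at $z_\bot=0$ gives \eqref{KMexp} for $\Psi$, with $T_{a_k}$ in place of $\widetilde a_k$, for $s\ge N$. No smallness of $z_\bot$ and no lower bound on $I_S$ is needed.

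(ii) The closest earlier works are \cite{KM} and \cite{KST}, and we use results of both. The construction in \cite{KM} follows a scheme of Kuksin \cite{K}. It was applied in \cite{BKM,KM2} and carried over to the Benjamin--Ono equation in \cite{KM3}. One-smoothing Birkhoff coordinates near $q=0$ were first constructed by Kuksin and Perelman \cite{KuP}. Molnar \cite{Mol} proved estimates of $\Phi$ and $\Psi$ which are linear in the highest norm. For the exact Birkhoff map of the Benjamin--Ono equation, the leading high frequency term was identified by G\'erard, Kappeler and Topalov \cite{GKT}. Huang \cite{H} refined this for small data, also making use of translation equivariance. We know of no earlier expansion beyond the leading term for the KdV Birkhoff map at general potentials.

(iii) Deducing regularity from equivariance is an idea of Ebin and Marsden \cite{EM}. For a fixed finite gap potential, convergence of the high frequency series reflects the classical description of Floquet solutions as Baker--Akhiezer functions \cite{IM}. What we add at this point is the uniformity in $K$.

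\medskip\noindent
{\em Organization:} Section \ref{sec2} draws consequences from translation invariance, and Section \ref{sec3} treats $d\Psi$ at finite gap potentials. The expansions are derived in Sections \ref{sec4}--\ref{sec6}. Theorem \ref{sharp} is proved in Section \ref{sec7}, and Section \ref{sec8} completes the proofs of the other two theorems. Appendices \ref{appA} and \ref{appB} state the known results on which we rely. Appendix \ref{appC} contains the facts on paraproducts.

\section{The map $\Psi$ and translations}\label{sec2}

Let $(Jz)_n=2\pi\ii nz_n$ and $(\Theta_tz)_n=e^{2\pi\ii nt}z_n$. By (B2) and (B3) of Theorem \ref{birkhoff}, $d\Phi(q)[\px q]=J\,d\Psi(z)^t[q]=Jz$ for $q\in H^1_0$. Integrating and using density, we get
\begin{equation}\label{equiv}
\Psi(\Theta_tz)=\Psi(z)(\cdot+t),\qquad z\in h^0_0,\ t\in\R .
\end{equation}

Let $\Pi_K$ be the projection onto the modes $|n|\le K$, and let $E_K=\Pi_Kh^0_{0,\C}$. Fix $M>0$. The set ${\cal K}=\{z\in h^1_0:\|z\|_1\le M\}$ is compact in $h^0_0$. Its open $r$-neighbourhood $\cU_r$ in $h^0_{0,\C}$ is bounded, convex, and invariant under $\Theta_t$ and $\Pi_K$. By compactness and Theorem \ref{birkhoff} we can choose $0<r_0\le1$ such that:
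\begin{itemize}
\item $\Psi-\cF^{-1}:\cU_{r_0}\to H^1_{0,\C}$ and $\Phi\circ\cF^{-1}:\cU_{r_0}\to h^0_{0,\C}$ are analytic and bounded;
\item $\Psi(\cU_{r_0})$ is covered by finitely many of the sets $V$ of Appendix \ref{appA}, so that the spectral estimates stated there are uniform on $\Psi(\cU_{r_0})$.
\end{itemize}
We say that a statement holds on $\cU$ if it holds on each $\cU_r$, $r<r_0$, with constants which may depend on $M$ and $r$. With this convention Cauchy's estimates can be applied freely on $\cU$ and on $\cU\cap E_K$, with constants independent of $K$. An identity between analytic maps on one of these convex sets holds as soon as it holds at the real points. In particular, \eqref{equiv} holds on $\cU$. We shall also use that a locally bounded map into $H^s_\C$ is analytic if its Fourier coefficients are analytic.

\begin{lemma}\label{orbit}
Let $E$ be $h^0_{0,\C}$ or $E_K$, and let $\mathsf F$ be an analytic map from $\cU\cap E$ to a Banach space, with $\|\mathsf F\|\lesssim A$. If $m\ge1$ and $z\in\cU\cap E\cap h^m_{0,\C}$, then $t\mapsto\mathsf F(\Theta_tz)$ is $C^m$ and
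$$
\|\partial_t^m\mathsf F(\Theta_tz)\|\lesssim_mA\|z\|_m .
$$
\end{lemma}
\begin{proof}
The curve $\Theta_tz$ is $C^m$ in $E$. By the chain rule, the derivative is a finite sum of terms $d^l\mathsf F(\Theta_tz)[J^{m_1}\Theta_tz,\dots,J^{m_l}\Theta_tz]$ with $m_i\ge1$ and $\sum m_i=m$. Cauchy's estimate gives $\|d^l\mathsf F\|\lesssim_l A$. Interpolation gives $\prod\|z\|_{m_i}\le\|z\|_m\|z\|_0^{l-1}$.
\end{proof}

Apply the lemma to $\Psi-\cF^{-1}$ and to $\Phi\circ\cF^{-1}$. By \eqref{equiv}, for $z\in\cU\cap h^m_{0,\C}$ and $m\ge0$,
\begin{equation}\label{tamePsi}
\|\Psi(z)-\cF^{-1}z\|_{m+1}\lesssim_m\|z\|_m,\qquad \|\Phi(\cF^{-1}z)\|_m\lesssim_m\|z\|_m .
\end{equation}
For $m=0$ we used that both maps vanish at $0$. On $\cU\cap E_K$ the right hand sides are $O(K^m)$. Cauchy's estimate thus yields
\begin{equation}\label{d2Psi}
\|d^2\Psi(z)[\widehat z_1,\widehat z_2]\|_{m+1}\lesssim_mK^m\|\widehat z_1\|_0\|\widehat z_2\|_0,\qquad z\in\cU\cap E_K,\quad\widehat z_1,\widehat z_2\in E_K .
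\end{equation}

In the next definition, sequences and functions are identified by $\cF$, and the argument may also be a pair of sequences.

\begin{definition}
Let $\sigma\ge1$. A map $\mathsf F$ is $\sigma$-tame of gain $d$ if every real ball $\{\|z\|_\sigma\le M\}$ has an $r$-neighbourhood ${\cal V}$ in $h^\sigma_{0,\C}$, $r>0$, with the following property. For all $s\ge\sigma$, the map $\mathsf F:{\cal V}\cap h^s_{0,\C}\to H^{s+d}_\C$ is analytic, is real for real $z$, and satisfies $\|\mathsf F(z)\|_{s+d}\lesssim_{s,M}\|z\|_s$.
\end{definition}

By \eqref{tamePsi}, $\Psi$ and $\Phi$ are $\sigma$-tame of gain $0$ for every $\sigma\ge1$. For a tame map one has, on the $r/2$-neighbourhood of the ball,
\begin{equation}\label{cauchy}
\|d^l\mathsf F(z)[\widehat z_1,\dots,\widehat z_l]\|_{s+d}\lesssim\mathfrak t_{s,\sigma}(z;\widehat z_1,\dots,\widehat z_l).
\end{equation}
To see this, normalize $\|\widehat z_j\|_\sigma=1$ and apply Cauchy's formula to $\mathsf F(z+\sum t_j\widehat z_j)$ on the circles $|t_j|=r/(2l)$. It follows that $(z,\widehat z)\mapsto d\mathsf F(z)[\widehat z]$ is tame. It also follows that a tame map of gain $0$ is Lipschitz in the $\sigma$-norm near each ball, so that substituting it into a tame map preserves tameness.

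\section{The map $d\Psi$ at finite gap potentials}\label{sec3}

We use the notation of Appendices \ref{appA} and \ref{appB}. Throughout this section $K\ge1$ is an integer, $z\in\cU\cap E_K$ and $q=\Psi(z)$. Constants do not depend on $z$, on $K$, or on the indices $k,l,n$. Put
$$
F_n(z)=2\pi\ii n\,\px^{-1}d\Psi(z)[\cF e_n],\qquad n\ne0 .
$$
For $k>K$ the analytic functions $\gamma_k^2$ and $\mu_k-\tau_k$ vanish at real $z$, hence at all $z\in\cU\cap E_K$. By (S1) and (S3),
\begin{equation}\label{closed}
\lambda_k^\pm=\mu_k=\dot\lambda_k=\sigma_k^n=\tau_k\qquad(k>K,\ n\ne k).
\end{equation}
Introduce the rational functions
$$
X(w)=\frac{w}{w-\lambda_0}\prod_{k\le K}\frac{(w-\dot\lambda_k)^2}{(w-\lambda_k^+)(w-\lambda_k^-)},\qquad
Z(w)=\prod_{k\le K}\frac{w-\mu_k}{w-\dot\lambda_k}.
$$
If $-f''+qf=\tau f$, then $F=f^2$ solves $F'''=4(q-\tau)F'+2q'F$. Hence Proposition \ref{floquet} gives, for $n/K$ sufficiently large,
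\begin{equation}\label{Fn}
F_{\pm n}(z)(0)=\sqrt{n\pi}\,\xi_n\,Z(\tau_n)\,e^{\pm\ii\beta_n},\qquad \xi_n^4=X(\tau_n)/\tau_n,
\end{equation}
\begin{equation}\label{ode}
F_{\pm n}'''=4(q-\tau_n)F_{\pm n}'+2q'F_{\pm n}.
\end{equation}
These identities hold for real $z$, and then on $\cU\cap E_K$ by analyticity. The factor that is hardest to estimate is $e^{\pm\ii\beta_n}$. The following lemma prepares for it. Let $\eta_l=|\gamma_l|+|\mu_l-\tau_l|$. By (S1), this sequence is bounded in $\ell^2$.

\begin{lemma}\label{integrals}
(i) On $\Gamma_l$ one has $|\dot\Delta/\sqrt{\Delta^2-4}|\lesssim1/l$ and $|\psi_n/\sqrt{\Delta^2-4}|\lesssim1$.

(ii) Let $\phi$ be holomorphic near $D_l$ with $\Per_l(\phi)=0$. Then
$$
|{\cal J}_l(\phi)|\lesssim\eta_l\,\sup_{\Gamma_l}\big|\phi/\sqrt{\Delta^2-4}\big| .
$$
\end{lemma}
\begin{proof}
(i) The product formulas give
\begin{align}
\frac{\dot\Delta^2}{\Delta^2-4}&=\frac1{4(\lambda_0-\lambda)}\prod_{k\ge1}\frac{(\dot\lambda_k-\lambda)^2}{(\lambda_k^+-\lambda)(\lambda_k^--\lambda)},\label{quot}\\
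\frac{\psi_n^2}{\Delta^2-4}&=\frac{n^2\pi^2}{(\lambda_0-\lambda)(\lambda_n^+-\lambda)(\lambda_n^--\lambda)}\prod_{k\ne n}\frac{(\sigma^n_k-\lambda)^2}{(\lambda_k^+-\lambda)(\lambda_k^--\lambda)}.\nonumber
\end{align}
By \eqref{sep}, on $\Gamma_l$ the $k$th factor of either product is $1+O(\langle k^2-l^2\rangle^{-1})$. So both products are bounded. The prefactors are $O(l^{-2})$ and $O(n^2l^{-2}\langle n^2-l^2\rangle^{-2})=O(1)$.

(ii) Denote the supremum by $A$. If $\gamma_l=0$, the integrand has at most a simple pole in $D_l$, and its residue vanishes. The claim then follows from the maximum principle.

If $\gamma_l\ne0$, the surface $\varsigma^2=(\lambda-\lambda_l^+)(\lambda-\lambda_l^-)$ over $D_l$ is an annulus. On it, the form $\phi\,d\lambda/\sqrt{\Delta^2-4}$ is holomorphic, odd under $\varsigma\mapsto-\varsigma$, and has period zero. It therefore has an odd primitive ${\cal I}$. This primitive vanishes at the branch points, so ${\cal J}_l(\phi)={\cal I}(\mu_l^*)$ and ${\cal I}/\varsigma$ is a holomorphic function of $\lambda\in D_l$. On a lift of $\Gamma_l$ we have
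$$
\oint{\cal I}\,\frac{d\lambda}{\varsigma}=0,\qquad\oint\frac{d\lambda}{\varsigma}=\pm2\pi\ii,\qquad|\varsigma|\gtrsim1 .
$$
The length of $\Gamma_l$ is bounded, so the oscillation of ${\cal I}$ on this lift is $O(A)$. The two identities then show that ${\cal I}=O(A)$ there. By the maximum principle, ${\cal I}/\varsigma=O(A)$ on $D_l$. Finally, $|\varsigma(\mu_l^*)|\le\eta_l$.
\end{proof}

\begin{proposition}\label{series}
There is $\Lambda\ge2$, depending only on $M$, and there are analytic functions $G_k$ on $\cU\cap E_K$, such that for $|n|\ge\Lambda K$
\begin{equation}\label{Gseries}
F_n(z)(0)=1+\sum_{k\ge1}\frac{G_k(z)}{(2\pi\ii n)^k},\qquad |G_1|\lesssim1,\qquad|G_k|\lesssim K^{-3/2}(\Lambda K)^k\quad(k\ge2).
\end{equation}
For the same $n$, the difference $\tau_{|n|}-n^2\pi^2$ is given by a convergent series $\sum_{j\ge1}t_j(z)(2\pi\ii n)^{-j}$.
\end{proposition}

\begin{proof}
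{\em Auxiliary functions.} Choose $C_0$ so large that $\lambda_0$, and $D_k$ and $\dot\lambda_k$ for $k\le K$, lie in $\{|\lambda|\le C_0K^2/2\}$. Let $|w|\ge C_0K^2$. The $\ell^2$ bounds in (S1) and the Cauchy--Schwarz inequality give
\begin{equation}\label{XZ}
X(w)=1+O(K^{1/2}/|w|),\qquad Z(w)=1+O(K^{1/2}/|w|).
\end{equation}
Put $\phi_w(\lambda)=\dot\Delta(\lambda)/(w-\lambda)$ and $\alpha_k(w)=\Per_k(\phi_w)$ for $k\le K$. Define
$$
Y(w)=1+\sum_{k\le K}2\pi k\,\alpha_k(w),\qquad
\mathfrak b(w)=\sum_{l\le K}{\cal J}_l\Big(\phi_w-\sum_{k\le K}\alpha_k(w)\psi_k\Big).
$$
By (S3), the argument of ${\cal J}_l$ has vanishing $l$th period. Both $Y$ and $\mathfrak b$ are holomorphic in $w$.

Since $\Per_k(\dot\Delta)=0$, we may replace $(w-\lambda)^{-1}$ in $\alpha_k$ by $(w-\lambda)^{-1}-(w-\tau_k)^{-1}$, which is $O(|w|^{-2})$ on $\Gamma_k$. By Lemma \ref{integrals}(i),
\begin{equation}\label{Y}
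\alpha_k(w)=O(k^{-1}|w|^{-2}),\qquad Y(w)=1+O(K/|w|^2).
\end{equation}
Enlarge $C_0$ so that $X$ and $Y$ differ from $1$ by at most $1/2$. Next write
$$
\phi_w-\sum_{k\le K}\alpha_k\psi_k=\frac{\dot\Delta}{w}+\widetilde\phi_w,\qquad
\widetilde\phi_w=\frac{\lambda\dot\Delta}{w(w-\lambda)}-\sum_{k\le K}\alpha_k\psi_k .
$$
For $l\le K$ one has $\Per_l(\widetilde\phi_w)=0$, and $|\widetilde\phi_w/\sqrt{\Delta^2-4}|\lesssim K/|w|^2$ on $\Gamma_l$. Since $\sum_{l\le K}\eta_l\lesssim K^{1/2}$ and $\sum\eta_l/l\lesssim1$, Lemma \ref{integrals} yields
\begin{equation}\label{b}
\mathfrak b(w)=\frac{\mathfrak b_1}{w}+O(K^{3/2}/|w|^2),\qquad\mathfrak b_1=\sum_{l\le K}{\cal J}_l(\dot\Delta)=O(1).
\end{equation}

\smallskip\noindent
{\em Formulas for $\beta_n$, $\xi_n$ and $n$.} Let $n\ge\Lambda K$, with $\Lambda$ so large that $|\tau_n|\ge C_0K^2$. By \eqref{closed}, each of $\phi_{\tau_n},\psi_1,\dots,\psi_K,\psi_n$ is a polynomial of degree $K$ times
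$$
\prod_{k>K,\,k\ne n}\frac{\tau_k-\lambda}{k^2\pi^2}.
$$
By (S3), the $K+1$ functions $\psi_1,\dots,\psi_K,\psi_n$ are linearly independent. Hence $\phi_{\tau_n}$ is a linear combination of them, and taking periods gives
\begin{equation}\label{lincomb}
\phi_{\tau_n}=\Per_n(\phi_{\tau_n})\,\psi_n+\sum_{k\le K}\alpha_k(\tau_n)\psi_k .
\end{equation}
Up to a common factor, the polynomials belonging to $\phi_{\tau_n}$, $\psi_n$, $\psi_k$ have leading coefficients $-1$, $2\pi n$, $2\pi k$. Therefore $\Per_n(\phi_{\tau_n})=-Y(\tau_n)/(2\pi n)$.

On the other hand, by \eqref{quot} and \eqref{closed}, the function $\dot\Delta/\sqrt[c]{\Delta^2-4}$ is holomorphic in $D_n$, with square $-X(\lambda)/(4\lambda)$. The residue theorem gives $\Per_n(\phi_{\tau_n})^2=X(\tau_n)/(4\tau_n)$. Comparing the two results, we find
\begin{equation}\label{P}
n^2\pi^2=P(\tau_n),\qquad P(w):=\frac{wY(w)^2}{X(w)}=w+O(K^{1/2}).
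\end{equation}
By \eqref{Fn}, it also follows that $(\sqrt{n\pi}\,\xi_n)^4=Y(\tau_n)^2$. Thus $\sqrt{n\pi}\,\xi_n/\sqrt{Y(\tau_n)}$, with the principal root, is a fourth root of unity. It is continuous in $z$ and equals $1$ at $z=0$, so it is $1$. The terms of $\beta_n$ with $l>K$ vanish by \eqref{closed}. Using \eqref{lincomb}, we arrive at
\begin{equation}\label{xibeta}
\sqrt{n\pi}\,\xi_n=\sqrt{Y(\tau_n)},\qquad\beta_n=-2\pi n\,\frac{\mathfrak b(\tau_n)}{Y(\tau_n)} .
\end{equation}

\smallskip\noindent
{\em Passage to a complex variable.} Let $|\zeta|\ge\Lambda K$, with $\Lambda$ large. By \eqref{P} and Rouch\'e's theorem, the equation $P(w)=-\zeta^2/4$ has exactly one solution $w(\zeta)$ with $|w+\zeta^2/4|\le|\zeta|^2/8$. It is holomorphic in $\zeta$, and
$$
w(\zeta)=-\zeta^2/4+O(K^{1/2}),\qquad w(\pm2\pi\ii n)=\tau_n\quad(n\ge\Lambda K).
$$
The function $w(\zeta)+\zeta^2/4$ is bounded, hence holomorphic at $\infty$. It vanishes there because $\tau_n-n^2\pi^2\to0$. This proves the last assertion of the proposition. Now set
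$$
G(\zeta)=\sqrt{Y(w)}\,Z(w)\exp\Big(-\zeta\,\frac{\mathfrak b(w)}{Y(w)}\Big),\qquad w=w(\zeta).
$$
By \eqref{Fn} and \eqref{xibeta}, $G(2\pi\ii n)=F_n(z)(0)$ for $|n|\ge\Lambda K$. By \eqref{Y} and \eqref{b}, the exponent equals $4\mathfrak b_1/\zeta+O(K^{3/2}|\zeta|^{-3})$. Together with \eqref{XZ} this gives
$$
G(\zeta)=1+4\mathfrak b_1/\zeta+O(K^{1/2}|\zeta|^{-2}),\qquad|\zeta|\ge\Lambda K .
$$
Cauchy's estimates on the circle $|\zeta|=\Lambda K$ yield \eqref{Gseries}.

\smallskip\noindent
{\em Analyticity in $z$.} With $G_0=1$, the bounds in \eqref{Gseries} imply
\begin{equation}\label{limit}
G_k(z)=\lim_{n\to\infty}(2\pi\ii n)^k\Big(F_n(z)(0)-\sum_{j<k}G_j(z)(2\pi\ii n)^{-j}\Big)
\end{equation}
uniformly on $\cU\cap E_K$. Each $F_n(z)(0)$ is analytic in $z$, so the $G_k$ are analytic by induction.
\end{proof}

Formula \eqref{limit} shows that $G_k(z)$ does not depend on $K$ or $M$, and that $G_k(0)=0$ for $k\ge1$. For real $z$ one has $F_{-n}=\overline{F_n}$, so $G_k(z)$ is real. Define
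$$
g_k(z)(x)=G_k(\Theta_xz),\qquad a_k=g_k+\px g_{k-1},\qquad g_0=a_0=1,\quad g_{-1}=0,\quad t_0=0.
$$

\begin{corollary}\label{columns}
For $z\in\cU\cap E_K$ the functions $g_k(z)$ are smooth, and
\begin{equation}\label{gbound}
\|\px^mg_k(z)\|_{L^\infty}\lesssim_m\Lambda^kK^{m+k-3/2},\qquad k\ge2,\ m\ge0 .
\end{equation}
If $\widehat z$ has finite support contained in $\{|n|\ge\Lambda K\}$, then
\begin{equation}\label{dPsi}
\px^{-1}d\Psi(z)[\widehat z]=\sum_{k\ge0}g_k(z)\,\px^{-k-1}\cF^{-1}\widehat z .
\end{equation}
Moreover, $2g_k'=\mathfrak r_k-4t_{k-1}$ for $k\ge1$, where
\begin{equation}\label{rec}
\mathfrak r_k=-3g_{k-1}''-g_{k-2}'''+4qa_{k-1}+2q'g_{k-2}-4\sum_{j=1}^{k-2}t_ja_{k-1-j}.
\end{equation}
\end{corollary}
\begin{proof}
Smoothness and \eqref{gbound} follow from Lemma \ref{orbit} and \eqref{Gseries}. Differentiating \eqref{equiv} in $z$ gives $F_n(z)(x)=e_n(x)F_n(\Theta_xz)(0)$. Thus $F_n=e_ng$, where $g=\sum_kg_k\zeta^{-k}$ and $\zeta=2\pi\ii n$. The series converges in every $C^m$, and \eqref{dPsi} follows. With $t=\sum_j t_j\zeta^{-j}$, equation \eqref{ode} becomes
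$$
2\zeta^2g'+3\zeta g''+g'''=4(q-t)(\zeta g+g')+2q'g,\qquad\text{where}\quad\zeta g+g'=\sum_{k\ge0}a_k\zeta^{1-k}.
$$
This holds for all large $n$, so we may compare the coefficients of $\zeta^{2-k}$.
\end{proof}

\section{The map $\Psi$}\label{sec4}

For $z\in\cU$ and $j\in\Z$ put
$$
z^{(j)}=\Pi_{2^j}z,\qquad\delta_j=z^{(j)}-z^{(j-1)}.
$$
Thus $z^{(j)}=0$ for $j<0$, and $\delta_j$ is supported in $2^{j-1}<|n|\le2^j$. Cauchy's estimate on $\cU\cap E_{2^j}$ turns \eqref{gbound} into
\begin{equation}\label{incr}
\big\|\px^m\big(g_k(z^{(j)})-g_k(z^{(j-1)})\big)\big\|_{L^\infty}\lesssim_m\Lambda^k2^{j(m+k-3/2)}\|\delta_j\|_0,\qquad k\ge2,\ j\ge0 .
\end{equation}
Let $k\ge N+1\ge2$, so that $m+k-1-N\ge0$. We sum these increments, using $\|\delta_i\|_0\lesssim_N2^{-iN}\|z\|_N$ and $\sum_i2^{-i/2}<\infty$. The result is
\begin{equation}\label{tail}
\|\px^mg_k(z^{(j)})\|_{L^\infty}\lesssim_{m,N}\Lambda^k2^{j(m+k-1-N)}\|z\|_N,\qquad k\ge N+1,\ j\ge0,
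\end{equation}
with a constant independent of $k$ and $j$. This will control the tail of \eqref{dPsi}. The first $N$ coefficients have to be extended to infinite gap potentials.

\begin{lemma}\label{extension}
Let $k\ge1$ and $s\ge k-1$. Then $g_k$ and $a_k$ extend to analytic maps $\cU\cap h^s_{0,\C}\to H^{s+2-k}_\C$, and $t_{k-1}$ extends to an analytic function on the same set. On subsets where $\|\cdot\|_{k-1}$ is bounded,
\begin{equation}\label{gtame}
\|g_k(z)\|_{s+2-k}+\|a_k(z)\|_{s+2-k}+|t_{k-1}(z)|\lesssim_{s,k}\|z\|_s,
\end{equation}
\begin{equation}\label{glip}
\|g_k(z)-g_k(y)\|_1\lesssim_k\|z-y\|_{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
We claim that $G_k(z):=\lim_jG_k(z^{(j)})$ exists on $\cU\cap h^{k-1}_{0,\C}$ and that $|G_k(z^{(j)})|\lesssim_k\|z\|_{k-1}$. For $k\ge2$ this follows from \eqref{incr} with $m=0$. For $k=1$ it follows because $G_1$ is bounded, hence Lipschitz, on $\cU\cap E_K$ uniformly in $K$. A locally bounded pointwise limit of analytic functions is analytic, so $G_k$ is analytic.

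Now define $\mathfrak r_k$ recursively by \eqref{rec} and set
$$
t_{k-1}=\frac14\int_0^1\mathfrak r_k\,dx,\qquad g_k=G_k+\frac12\big(\px^{-1}\mathfrak r_k-(\px^{-1}\mathfrak r_k)(0)\big).
$$
By Corollary \ref{columns}, this agrees with the earlier definitions on each $\cU\cap E_K$. For \eqref{gtame} it suffices to show inductively that $\mathfrak r_k$ is analytic with values in $H^{s+1-k}_\C$ and has norm $O(\|z\|_s)$.

For $k=1$ one has $\mathfrak r_1=4q$, and \eqref{tamePsi} applies. Let $k\ge2$. The terms $g_{k-1}''$, $g_{k-2}'''$ and $t_ja_{k-1-j}$ are covered by the induction hypothesis. To $qa_{k-1}$ and $q'g_{k-2}$ we apply the first inequality in \eqref{product} with $m=s+1-k\le s-1$. Here we use
$$
\|q\|_m+\|q'\|_m\lesssim\|z\|_s,\qquad\|q\|_0+\|q'\|_0\lesssim\|z\|_1\le\|z\|_{k-1}.
$$
This proves \eqref{gtame}. Its case $s=k-1$ gives \eqref{glip} by Cauchy's estimate and convexity.
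\end{proof}

It is convenient to expand $\px^{-1}\Psi$ first.

\begin{theorem}\label{paralin}
For $N\ge1$ define ${\cal Q}_N$ by
\begin{equation}\label{primitive}
\px^{-1}\Psi(z)=\sum_{k=0}^NT_{g_k(z)}\px^{-k-1}u+{\cal Q}_N(z),\qquad u=\cF^{-1}z .
\end{equation}
If $s\ge N$, $z\in\cU\cap h^s_{0,\C}$ and $\|z\|_N\le M+1$, then
$$
\|{\cal Q}_N(z)\|_{s+N+2}\lesssim_{s,N}\|z\|_N\|z\|_s .
$$
In particular, ${\cal Q}_N$ is $N$-tame of gain $N+2$.
\end{theorem}
\begin{proof}
Since $\Psi$ is continuous and $\Psi(0)=0$, one has ${\cal Q}_N(z)=\sum_{j\ge0}\rho_j$ in $L^2$, where
$$
\rho_j=\px^{-1}\big(\Psi(z^{(j)})-\Psi(z^{(j-1)})\big)-\sum_{k=0}^NT_{g_k(z)}\px^{-k-1}\cF^{-1}\delta_j .
$$
Fix an integer $j_0$ with $2^{j_0-1}\ge\Lambda$. For given $j$ write $K=2^j$, $L=2^{j-j_0}$, $y=z^{(j-j_0)}$ and $v=\cF^{-1}\delta_j$. We claim that
\begin{equation}\label{block}
\|\rho_j\|_m\lesssim_{m,N}K^{m-N-2}\|z\|_N\|v\|_0\qquad\text{for all }m\ge2 .
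\end{equation}
The block $\delta_j$ is supported in $|n|>K/2\ge\Lambda L$, so \eqref{dPsi} applies to $d\Psi(y)[\delta_j]$. If $j<j_0$, then $y=0$ and that formula holds trivially. As $T_1={\rm Id}$, we obtain $\rho_j=\rho^{(1)}+\dots+\rho^{(4)}$ with
\begin{align*}
\rho^{(1)}&=\px^{-1}\int_0^1\big(d\Psi(z^{(j-1)}+t\delta_j)-d\Psi(y)\big)[\delta_j]\,dt,&
\rho^{(2)}&=\sum_{k>N}g_k(y)\,\px^{-k-1}v,\\
\rho^{(3)}&=\sum_{k=1}^N\big(g_k(y)-T_{g_k(y)}\big)\px^{-k-1}v,&
\rho^{(4)}&=\sum_{k=1}^NT_{g_k(y)-g_k(z)}\px^{-k-1}v .
\end{align*}
Note that $\|z-y\|_i\lesssim K^{i-N}\|z\|_N$ for $0\le i\le N$.

\smallskip\noindent
{\em Estimate of $\rho^{(1)}$.} The points $y$ and $z^{(j-1)}+t\delta_j$ lie in the convex set $\cU\cap E_K$, at distance at most $\|z-y\|_0$. By \eqref{d2Psi}, $\|\rho^{(1)}\|_m\lesssim K^{m-2}\|z-y\|_0\|v\|_0$, which is the required bound.

\smallskip\noindent
{\em Estimate of $\rho^{(2)}$.} This term vanishes if $j<j_0$. Otherwise, Leibniz' rule and \eqref{tail} give
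$$
\|g_k(y)\px^{-k-1}v\|_m\lesssim K^m\Lambda^kL^{k-1-N}(\pi K)^{-k-1}\|z\|_N\|v\|_0\lesssim(2\pi)^{-k}K^{m-N-2}\|z\|_N\|v\|_0 .
$$
The constants do not depend on $k$, so we can sum over $k>N$.

\smallskip\noindent
{\em Estimate of $\rho^{(3)}$.} Apply \eqref{highpart} with $p=m+N+2-k$. By \eqref{gtame}, $\|g_k(y)\|_p\lesssim\|y\|_{m+N}\lesssim K^m\|z\|_N$. The $k$th summand is thus bounded in $H^m$ by a constant times
$$
K^{k-N-1}\cdot K^m\|z\|_N\cdot K^{-k-1}\|v\|_0 .
$$

\smallskip\noindent
{\em Estimate of $\rho^{(4)}$.} By \eqref{Ta} and \eqref{glip}, the $k$th summand is bounded in $H^m$ by a constant times
$$
\|z-y\|_{k-1}K^{m-k-1}\|v\|_0\lesssim K^{m-N-2}\|z\|_N\|v\|_0 .
$$
This proves \eqref{block}.

\smallskip\noindent
{\em Summation.} Let $\sigma=s+N+2$. By \eqref{block}, $\|\rho_j\|_{\sigma\pm1}\lesssim2^{\pm j}\|z\|_N\|\delta_j\|_s$. For $i\le j$, the scalar product in $H^\sigma_\C$ therefore satisfies
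$$
|(\rho_i,\rho_j)_\sigma|\le\|\rho_i\|_{\sigma+1}\|\rho_j\|_{\sigma-1}\lesssim2^{i-j}\|z\|_N^2\|\delta_i\|_s\|\delta_j\|_s .
$$
Since $\sum_j\|\delta_j\|_s^2=\|z\|_s^2$, the series $\sum\rho_j$ converges in $H^\sigma_\C$ and obeys the stated bound. By \eqref{primitive} and Lemma \ref{extension}, ${\cal Q}_N$ is analytic with values in $L^2$. Being locally bounded in $H^\sigma_\C$, it is analytic with values in that space. Tameness follows because $M$ is arbitrary and $\cU_r$ contains the $r$-neighbourhood in $h^N_{0,\C}$ of the real ball $\{\|z\|_N\le M\}$.
\end{proof}

Apply $\px$ to \eqref{primitive} and use $\px T_g=T_g\px+T_{g'}$. This gives the expansion of $\Psi$ in {\bf (AE1)}, with
\begin{equation}\label{RPsi}
\cR_N(z;\Psi)=\px{\cal Q}_N(z)+T_{g_N'(z)}\px^{-N-1}u .
\end{equation}
Since $\|g_N'(z)\|_1\lesssim\|z\|_N$, this map is $N$-tame of gain $N+1$ and is bounded by $C\|z\|_N\|z\|_s$. The case $k=1$ of \eqref{rec} reads $\px a_1=2q$.

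\section{The maps $\Phi$ and $d\Psi^t$}\label{sec5}

For a sequence of functions $(f_l)_{l\ge0}$ define
$$
(f\#g)_m=\sum_{l+k+i=m}\binom{-l}{i}f_l\,\px^ig_k,\qquad l,k,i\ge0 .
$$

\begin{lemma}\label{compose}
Let $f_0$ be a constant, and let $f_l\in H^{N+2-l}_\C$ for $1\le l\le N$. With $z$ as in Theorem \ref{paralin} and $q=\Psi(z)$, the difference
$$
\sum_{l=0}^NT_{f_l}\px^{-l-1}q-\sum_{m=0}^NT_{(f\#g)_m}\px^{-m-1}u
$$
is analytic in $(z,f)$ with values in $H^{s+N+2}_\C$. Its norm is at most $C\big(|f_0|+\sum_{l\ge1}\|f_l\|_{N+2-l}\big)\|z\|_N\|z\|_s$.
\end{lemma}
\begin{proof}
Substitute \eqref{primitive} for $\px^{-1}q$. The terms $T_{f_l}\px^{-l}{\cal Q}_N$ are estimated by \eqref{Ta}. It remains to expand $T_{f_l}\px^{-l}T_{g_k}\px^{-k}$, acting on $\px^{-1}u\in H^{s+1}_{0,\C}$. If $l=0$ or $k=0$, there is no error. Otherwise we apply Lemma \ref{calculus} with $\rho=\max\{0,N+1-l-k\}$. This is allowed because $\rho+1\le N+2-\max\{l,k\}$ and $\|g_k\|_{N+2-k}\lesssim\|z\|_N$.
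\end{proof}

\noindent
{\bf Expansion of $\Phi$.} Set $c_0=1$ and determine $c_m$, $m\ge1$, from $(c\#g)_m=0$. That is,
\begin{equation}\label{cm}
c_m=-g_m-\sum_{\substack{l+k+i=m\\ l,k\ge1}}\binom{-l}{i}c_l\,\px^ig_k .
\end{equation}
In particular, $c_1=-g_1=-a_1$. By Lemma \ref{extension}, \eqref{product} and induction, $c_m$ is $N$-tame of gain $2-m$ for $1\le m\le N$. Lemma \ref{compose} with $f=c$ gives
\begin{equation}\label{inverse}
\px^{-1}u=\sum_{l=0}^NT_{c_l(z)}\px^{-l-1}q+\widetilde{\cal Q}_N(z),
\end{equation}
where $\widetilde{\cal Q}_N$ is $N$-tame of gain $N+2$ and is bounded by $C\|z\|_N\|z\|_s$. Applying $\cF\px$ and putting $z=\Phi(q)$, we obtain the expansion of $\Phi$ in {\bf (AE1)}, with
\begin{equation}\label{RPhi}
b_k(q)=c_k(z)+c_{k-1}'(z),\qquad\cR_N(q;\Phi)=\cF\big[\px\widetilde{\cal Q}_N(z)+T_{c_N'(z)}\px^{-N-1}q\big].
\end{equation}
Since $\Phi$ is tame of gain $0$, these maps are $N$-tame, with gains $2-k$ and $N+1$. The remainder is bounded by $C\|q\|_N\|q\|_s$.

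\medskip\noindent
{\bf Expansion of $d\Psi^t$.} For $\widehat q\in H^{s+1}_0$ let $\widehat z=d\Phi(q)[\px\widehat q]$ and $\widehat c_l=dc_l(z)[\widehat z]$. By (B2), $d\Psi(z)^t[\widehat q]=J^{-1}\widehat z$. Differentiating \eqref{inverse} in the direction $\widehat z$ therefore yields
$$
\cF^{-1}d\Psi(z)^t[\widehat q]=\sum_{l=0}^NT_{c_l}\px^{-l}\widehat q+\sum_{l=1}^NT_{\widehat c_l}\px^{-l-1}q+d\widetilde{\cal Q}_N(z)[\widehat z].
$$
We apply Lemma \ref{compose} with $f=\widehat c$ to the second sum, noting that $\widehat c_0=0$. This gives {\bf (AE2)} with
\begin{equation}\label{Ak}
{\cal A}_k(z)[\widehat q]=(\widehat c\,\#g)_k .
\end{equation}
The remainder consists of $d\widetilde{\cal Q}_N(z)[\widehat z]$ and the difference in Lemma \ref{compose}.

By the remarks after \eqref{cauchy}, $\widehat z$, $\widehat c_l$ and $d\widetilde{\cal Q}_N(z)[\widehat z]$ are $N$-tame functions of the pair $(z,\px\widehat q)$, with gains $0$, $2-l$ and $N+2$. Hence ${\cal A}_k(z)[\widehat q]$ and $\cR_N(z;d\Psi^t)[\widehat q]$ are $N$-tame in this pair, with gains $2-k$ and $N+2$.

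\begin{corollary}\label{smooth}
If $q=\Psi(z)$ is $C^\infty$, then all $a_k(z)$ are $C^\infty$, and
$$
{\cal E}_N=d\Psi(z)-\Big({\rm Id}+\sum_{k=1}^Na_k(z)\px^{-k}\Big)\cF^{-1}
$$
defines a bounded operator $h^s_0\to H^{s+N+1}$ for every $N\ge1$ and every $s\in\R$.
\end{corollary}
\begin{proof}
Smoothness of the $a_k$ follows from Lemma \ref{extension}. For smooth $a$, the operator $a-T_a$ is smoothing to all orders. For smooth $u$, the map $a\mapsto T_a\px^{-k}u$ is bounded from $H^1$ to every $H^m$. Differentiating {\bf (AE1)} thus proves the claim for integers $s\ge N$. In particular, along any fixed diagonal, the entries of the Fourier matrix of ${\cal E}_N$ are $O(|n|^{-N-1})$.

In the same way, {\bf (AE2)} and Lemma \ref{calculus} give ${\cal E}_N^t=\cF\sum_{k=1}^N\widetilde c_k\px^{-k}+{\cal E}'$. Here the $\widetilde c_k$ are smooth, and ${\cal E}':H^s\to h_0^{s+N+1}$ is bounded for integers $s\ge N+1$. Constants cause no difficulty, as $d\Psi(z)^t[1]=0$. The decay along diagonals forces all Fourier coefficients of the $\widetilde c_k$ to vanish. By duality the claim holds for integers $s\le-2N-2$, and by interpolation for all real $s$.
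\end{proof}

\section{The KdV Hamiltonian in Birkhoff coordinates}\label{sec6}

\begin{lemma}\label{pullback}
For $N\ge1$ there is $\sigma_N\ge N+5$ with the following property. Let $s\ge\sigma_N$, $z\in h^s_0$, $q=\Psi(z)$, and suppose that $\widehat q\in H^{s-2}_0$ has the form
\begin{equation}\label{qhat}
\widehat q=\sum_{j=0}^2T_{m_j}\px^jq+R,\qquad m_j\in H^{s-2},\quad R\in H^{s+N+1}.
\end{equation}
Then
\begin{equation}\label{grad}
d\Psi(z)^t[\widehat q]=\cF\sum_{k=-2}^NT_{p_k}\px^{-k}u+\widetilde R,\qquad p_{-2}=m_2,
\end{equation}
where $p_k\in H^{s+1-\sigma_N}$ and $\widetilde R\in h_0^{s+N+1}$ depend analytically on $(z,m_0,m_1,m_2,R)$ and are bounded on bounded sets. If $R$ is a $\sigma_N$-tame function of $z$ of gain $N+1$, and each $m_j$ is constant or $\sigma_N$-tame of gain $-2$, then $\widetilde R$ is $\sigma_N$-tame of gain $N+1$.
\end{lemma}
\begin{proof}
Use {\bf (AE2)} with $(s-3,N+2)$ in place of $(s,N)$. Its remainder then lies in $h_0^{s+N+1}$. Each term containing ${\cal A}_k$ has the form required in \eqref{grad}, or lies in $h_0^{s+N+1}$. In the terms $T_{c_l}\px^{-l}\widehat q$, substitute \eqref{qhat}, and then substitute {\bf (AE1)} of order $N+2$ for $q$. Modulo $H^{s+N+1}$ this leaves the finite sum
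$$
\sum_{l,k=0}^{N+2}\ \sum_{j=0}^2T_{c_l}\px^{-l}\,T_{m_j}\px^j\,T_{a_k}\px^{-k}u .
$$
Expand each summand by two applications of Lemma \ref{calculus}, with $\rho\le N+3$ chosen so that the errors have order at most $-N-1$. The number of derivatives of the coefficients used in this process depends only on $N$, and this fixes $\sigma_N$.

Apart from the remainder of {\bf (AE2)}, which is tame, every contribution to $\widetilde R$ is a bounded multilinear expression. One argument is $u$, $R$ or the remainder of {\bf (AE1)}, and the others are coefficients measured in norms independent of $s$. The statements on analyticity and tameness follow.
\end{proof}

\noindent
{\bf Expansion of $\nabla{\cal H}$.} One has $\nabla{\cal H}(z)=d\Psi(z)^t[\widehat q]$ with $\widehat q=-q''+3q^2-3\int_0^1q^2dx$. By \eqref{bony}, this is of the form \eqref{qhat} with $m_2=-1$, $m_1=0$, $m_0=6q$ and a tame $R$. So \eqref{grad} holds with a tame remainder, and it remains to identify the $p_k$.

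The components of $\nabla{\cal H}(z)$ are $\Omega_nz_n$, where $\Omega_{\pm n}=\omega_n/(2\pi n)$ depends only on the actions. Let $z$ be real and finitely supported, and let $n$ be large. The differentials of all actions at $z$ vanish on $\cF e_n$. Hence $d\nabla{\cal H}(z)[\cF e_n]=\Omega_n\cF e_n$.

Differentiate \eqref{grad} in this direction and take the component of index $n+\alpha$, with $\alpha\in\Z$ fixed. The terms in which $p_k$ is differentiated have Fourier support bounded independently of $n$, so they do not contribute. The remainder contributes $O(n^{-N-1})$. Therefore
$$
\sum_{k=-2}^N(p_k)_\alpha(2\pi\ii n)^{-k}+O(n^{-N-1})=\begin{cases}\Omega_n,&\alpha=0,\\0,&\alpha\ne0,\end{cases}\qquad n\to\infty .
$$
It follows that each $p_k(z)$ is constant in $x$ and is determined by the actions. Comparison with \eqref{freq} gives $p_0=0$, and $p_k=0$ for odd $k$. These properties pass to all $z\in h^s_0$ by truncation and continuity. This proves {\bf (AE3)}.

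\begin{corollary}\label{quasilinear}
Let $f(x,\zeta_0,\zeta_1)$ belong to $C^\infty(\T\times\R^2,\R)$, and let $P_f(q)=\int_0^1f(x,q,q')\,dx$. For $s\ge\sigma_N$ and all $z\in h^s_0$, the gradient $\nabla(P_f\circ\Psi)(z)$ has the form \eqref{grad}, with $p_{-2}=-(\partial_{\zeta_1}^2f)(x,q,q')$. The coefficients and the remainder are bounded on bounded subsets of $h^s_0$.
\end{corollary}
\begin{proof}
Bony's paralinearization theorem \cite{Bony,Mey} states that, for smooth $\varphi$ and $q\in H^s$, the function
$$
\varphi(x,q,q')-T_{(\partial_{\zeta_0}\varphi)(x,q,q')}q-T_{(\partial_{\zeta_1}\varphi)(x,q,q')}q'
$$
lies in $H^{2s-3}$, with a bound on bounded sets. Apply it to both terms of $\nabla P_f=\partial_{\zeta_0}f-\px(\partial_{\zeta_1}f)$ and subtract the mean. As $2s-4\ge s+N+1$, the result has the form \eqref{qhat}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec7}

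\noindent
{\em Item (i).} By \eqref{equiv}, the quadratic Taylor term of $\Psi$ at $0$ has the form
$$
\Psi_2(z)=\sum_{n+m\ne0}\kappa_{nm}z_nz_me_{n+m},\qquad\kappa_{nm}=\kappa_{mn}.
$$
Let $\nu_n=2\pi\ii n$. In Birkhoff coordinates, \eqref{kdv} reads $\partial_tz_n=-\nu_n^3z_n$ up to cubic terms. Comparing quadratic terms in \eqref{kdv} gives
$$
\big((\nu_n+\nu_m)^3-\nu_n^3-\nu_m^3\big)\kappa_{nm}=3(\nu_n+\nu_m),\qquad\text{so}\quad\kappa_{nm}=\frac1{\nu_n\nu_m}.
$$
Choose $\eta>0$ with $(1+\e_2)(1+\eta)<2$. Let $z_n=1$ for $L\le|n|\le(1+\eta)L$ and $z_n=0$ otherwise. For large $L$, the functions $u$ and $T_a\px^{-k}u$ have no modes $|n|\ge2L$, whatever $a$ is. On these modes $\cR_N(tz;\Psi)$ coincides with $\Psi(tz)$.

At least $cL$ of these modes of $\Psi_2(z)$ have modulus at least $c/L$, with $c>0$ independent of $L$. A remainder of class $C^2$ would thus give
$$
L^{s+N+1/2}\lesssim\|d^2\cR_N(0;\Psi)[z,z]\|_{s+N+1}\lesssim\|z\|_s^2\lesssim L^{2s+1}
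$$
for all large $L$. This forces $s\ge N-\frac12$.

\medskip\noindent
{\em Item (ii).} For large integers $L$ let $u_L=2\cos2\pi Lx+2\cos4\pi Lx$ and $z_L=\cF u_L$. Then $\int_0^1u_L^3\,dx=6$, and $z_L\to0$ weakly in $h^0_0$. Write
$$
\widetilde\Psi(\theta_S,I_S,tz_L)=q+tv_1+t^2v_2+t^3v_3+\cdots .
$$
With $\langle f,g\rangle=\int_0^1fg\,dx$, the coefficient of $t^3$ in $H^{kdv}\circ\widetilde\Psi$ is
\begin{equation}\label{cubic}
\int_0^1v_1^3\,dx+6\langle qv_1,v_2\rangle+\langle v_1',v_2'\rangle+\langle\nabla H^{kdv}(q),v_3\rangle .
\end{equation}
We show that it tends to $6$. By \eqref{KMexp},
$$
v_1=u_L+\sum_{k=1}^2\widetilde a_k\px^{-k}u_L+d\widetilde\cR_2[z_L],\qquad
v_2=\sum_{k=1}^2d\widetilde a_k[z_L]\,\px^{-k}u_L+r_L,
$$
where $r_L=\frac12d^2\widetilde\cR_2[z_L,z_L]$ is bounded in $H^3$. By compactness of the Sobolev embeddings, $d\widetilde\cR_2[z_L]\to0$ in $H^2$, and $d\widetilde a_k[z_L]\to0$ in every $H^m$. Hence $v_1-u_L$ is bounded in $H^1$ and tends to $0$ uniformly. Moreover, $\|v_1\|_{-1}\to0$ and $v_2$ is bounded in $H^1$. So the first term of \eqref{cubic} tends to $6$ and the second to $0$.

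For the third term, note that $\langle v_1',r_L'\rangle=-\langle v_1,r_L''\rangle\to0$. In $L^2$ one has $v_1'=u_L'+O(1)$ and $(v_2-r_L)'=d\widetilde a_1[z_L]\,u_L+o(1/L)$. Therefore
$$
\langle v_1',v_2'\rangle=-\frac12\int_0^1(d\widetilde a_1[z_L])'\,u_L^2\,dx+o(1)\longrightarrow0 .
$$

For the last term we use that $\widetilde\Psi$ is canonical. The KdV flow is linear on the torus through $q$, so $\px\nabla H^{kdv}(q)={\cal D}q$ for a constant vector field ${\cal D}$ in the angles $\theta_S$. The angle directions are symplectically orthogonal to the $z_\bot$ directions. Thus $\langle\px^{-1}{\cal D}\widetilde\Psi,\partial_t\widetilde\Psi\rangle=0$ for all small $t$. The coefficient of $t^2$ in this identity reads
$$
3\langle\nabla H^{kdv}(q),v_3\rangle=-2\langle\px^{-1}{\cal D}v_1,v_2\rangle+\langle{\cal D}v_2,\px^{-1}v_1\rangle .
$$
Since $\widetilde\Psi$ is analytic with values in $L^2_0$, the functions $v_2$ and ${\cal D}v_2$ are bounded in $L^2$, while $v_1$ and ${\cal D}v_1$ tend to $0$ weakly. As $\px^{-1}$ is compact, the right hand side tends to $0$. \hfill$\square$

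\section{Summary of the proofs of Theorem \ref{main} and Theorem \ref{tame}}\label{sec8}

\noindent
{\em Proof of Theorem \ref{main}.} The expansions in {\bf (AE1)} are given by Lemma \ref{extension}, \eqref{RPsi} and \eqref{RPhi}. The expansions {\bf (AE2)} and {\bf (AE3)} were derived in Sections \ref{sec5} and \ref{sec6}. The coefficients are fixed by \eqref{limit}, \eqref{cm}, \eqref{RPhi}, \eqref{Ak} and the asymptotics of the frequencies, together with continuity. So they do not depend on $M$, $N$ or $s$. Since $M$ is arbitrary, all maps are real analytic on the whole space. The maps ${\cal A}_k(z)[\widehat q]$ and $\cR_N(z;d\Psi^t)[\widehat q]$ are analytic in $(z,\px\widehat q)$ and linear in the second variable. They thus coincide with their partial differentials in that variable at $(z,0)$, and are analytic in $z$ for the operator norm. \hfill$\square$

\smallskip\noindent
{\em Proof of the Addendum.} By (B5), $F_n({\cal S}_{rev}z)=S_{rev}F_{-n}(z)$. Hence $g_k({\cal S}_{rev}z)=(-1)^kS_{rev}g_k(z)$, first for finitely supported $z$ and then by continuity. The operator $\px$ anticommutes with $S_{rev}$, so $a_k$, $b_k$ and $c_k$ obey the same rule. The vector $\widehat z$ of Section \ref{sec5} is replaced by $-{\cal S}_{rev}\widehat z$, which gives the factor $(-1)^{k+1}$ for ${\cal A}_k$. The $p_k$ depend only on the actions and vanish for odd $k$. Finally, $\chi$ is even, so $S_{rev}T_av=T_{S_{rev}a}S_{rev}v$. The statement on the remainders now follows from (B5) by subtraction. \hfill$\square$

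\smallskip\noindent
{\em Proof of Theorem \ref{tame}.} The maps in question were shown to be tame, with the stated gains, in Sections \ref{sec4}--\ref{sec6}. The quadratic bounds for the remainders in {\bf (AE1)} were obtained there as well. The bounds on the differentials are \eqref{cauchy}. For ${\cal A}_k$ and $\cR_N(\cdot\,;d\Psi^t)$, apply \eqref{cauchy} at the point $(z,0)$, once in the direction $(0,\px\widehat q)$ and in the $l$ directions $(\widehat z_j,0)$. \hfill$\square$

\appendix

\section{Birkhoff map}\label{appA}

\begin{theorem}\label{birkhoff}
The Birkhoff map has the following properties, where $q=\Psi(z)$.
\begin{description}
\item[{\rm(B1)}] For $s\ge0$, $\Phi:H^s_0\to h^s_0$ is a real analytic diffeomorphism, with $\Phi(0)=0$ and $d\Phi(0)=\cF$.
\item[{\rm(B2)}] It is canonical: $d\Psi(z)^t=J^{-1}d\Phi(q)\,\px$ on $H^1_0$, where $(Jz)_n=2\pi\ii nz_n$.
\item[{\rm(B3)}] One has $\|q\|_0=\|z\|_0$. On $h^1_0$, ${\cal H}$ is a real analytic function of the actions. The frequencies $\omega_n=\partial_{I_n}{\cal H}$ equal $(2\pi n)^3$ at $z=0$.
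\item[{\rm(B4)}] The map $\Phi-\cF:L^2_0\to h^1_0$ is real analytic. Hence so is $\Psi-\cF^{-1}=-\cF^{-1}(\Phi-\cF)\circ\Psi:h^0_0\to H^1_0$.
\item[{\rm(B5)}] $\Psi\circ{\cal S}_{rev}=S_{rev}\circ\Psi$.
\end{description}
\end{theorem}

\noindent
Items (B1)--(B3) are proved in \cite{KP}; for the identity of norms see Appendix E there. Item (B4) is the case $N=0$ of \cite[Theorem 1.4]{KST}, and (B5) is \cite[Proposition D.1]{KM}.

Let $\Delta(\lambda)$ be the discriminant of $-\px^2+q$, and let $\dot\Delta=\partial_\lambda\Delta$, with zeros $\dot\lambda_k$. Let $\lambda_0$ and $\lambda_k^\pm$, $k\ge1$, be the periodic eigenvalues on $[0,2]$, and let $\mu_k$ be the Dirichlet eigenvalues on $[0,1]$. Put $\gamma_k=\lambda_k^+-\lambda_k^-$ and $\tau_k=(\lambda_k^++\lambda_k^-)/2$. The following facts hold on a complex neighbourhood $W$ of $L^2_0$. See \cite[Section 6, Theorems 7.3, 8.5, D.1, Propositions B.10, B.13]{KP}, and the review in \cite[Sections 1, 2]{KST}.

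\begin{description}
\item[{\rm(S1)}] The functions $\lambda_0,\tau_k,\gamma_k^2,\mu_k,\dot\lambda_k$ are analytic on $W$, and
$$
\Delta^2-4=4(\lambda_0-\lambda)\prod_{k\ge1}\frac{(\lambda_k^+-\lambda)(\lambda_k^--\lambda)}{k^4\pi^4},\qquad
\dot\Delta=-\prod_{k\ge1}\frac{\dot\lambda_k-\lambda}{k^2\pi^2}.
$$
Locally uniformly on $W$, the sequences $\lambda_k^\pm-k^2\pi^2$ and $\mu_k-k^2\pi^2$ are bounded in $\ell^2$, and $\dot\lambda_k-\tau_k=O(|\gamma_k|^2)$. For real $q$ one has $\lambda_0<\lambda_1^-\le\mu_1\le\lambda_1^+<\lambda_2^-\le\cdots$, and $z_k=0$ if and only if $\gamma_k=0$.

\item[{\rm(S2)}] Each real potential has a neighbourhood $V\subset W$ on which the estimates in (S1) and (S3) are uniform, and for which there are disjoint closed discs $D_k$ of bounded radii with the following properties. For $q\in V$, the disc $D_k$ contains $\lambda_k^\pm$ and $\mu_k$ but not $\lambda_0$. On the counterclockwise oriented circles $\Gamma_l=\partial D_l$,
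\begin{equation}\label{sep}
|\lambda-\lambda_0|\gtrsim l^2,\qquad|\lambda-\lambda_k^\pm|\gtrsim\langle k^2-l^2\rangle\qquad(k,l\ge1).
\end{equation}
This is a consequence of (S1). For large $k$, take a disc of fixed large radius around $k^2\pi^2$. For the remaining $k$, slightly enlarge the disc whose diameter is the $k$th gap of the real potential, and shrink $V$.

\item[{\rm(S3)}] Let $\sqrt[c]{\Delta^2-4}$ be the canonical root of \cite{KP}, which is analytic in $(\lambda,q)$ for $\lambda$ near $\Gamma_l$. Put
$$
\Per_l(\phi)=\frac1{2\pi}\oint_{\Gamma_l}\frac{\phi(\lambda)\,d\lambda}{\sqrt[c]{\Delta^2-4}} .
$$
Then $\Per_l(\dot\Delta)=0$. There are entire functions
$$
\psi_n(\lambda)=\frac2{n\pi}\prod_{k\ne n}\frac{\sigma_k^n-\lambda}{k^2\pi^2}\qquad\text{with}\qquad\Per_l(\psi_n)=\delta_{ln}.
$$
Their zeros satisfy $\sigma_k^n-\tau_k=O(|\gamma_k|^2/k)$, uniformly in $n$ and locally uniformly on $W$.

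\item[{\rm(S4)}] For $\phi$ holomorphic near $D_l$ with $\Per_l(\phi)=0$, put
$$
{\cal J}_l(\phi)=\int_{\lambda_l^-}^{\mu_l^*}\frac{\phi(\lambda)\,d\lambda}{\sqrt{\Delta^2-4}} .
$$
The path lies in $D_l$, and $\mu_l^*$ is the point over $\mu_l$ at which the root equals the anti-discriminant. The functions $\beta_n=\sum_{l\ne n}{\cal J}_l(\psi_n)$ are analytic on $W$. The functions $\xi_n=\sqrt{8I_n/\gamma_n^2}$ extend analytically to $W$, and $\sqrt{n\pi}\,\xi_n=1$ at $q=0$.
\end{description}

\section{Floquet solutions}\label{appB}

The following statement collects results of \cite{KM}: Propositions 2.2 and B.1, Lemma C.7, and the product formulas in the proofs of Lemmas C.4 and C.5. The formula for the differential rests on \cite[Section 9]{KP}.

\begin{proposition}\label{floquet}
Let $z\in h^0_0$ satisfy $z_k=0$ for $|k|>K$. Let $q=\Psi(z)$ and $n>K$. There are solutions $f_{\pm n}$ of $-f''+qf=\tau_nf$ with $f_{\pm n}(0)=1$, whose squares are periodic with zero mean, such that
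$$
d\Psi(z)[\cF e_{\pm n}]=\sqrt{n\pi}\,\xi_n\,e^{\pm\ii\beta_n}\Big(\prod_{k\le K}\frac{\tau_n-\mu_k}{\tau_n-\dot\lambda_k}\Big)\frac{\px f_{\pm n}^2}{\pm2\pi\ii n}.
$$
Moreover,
$$
\xi_n^4=\frac1{\tau_n-\lambda_0}\prod_{k\le K}\frac{(\tau_n-\dot\lambda_k)^2}{(\tau_n-\lambda_k^+)(\tau_n-\lambda_k^-)} .
$$
As $n\to\infty$, the frequencies at $z$ have an asymptotic expansion
\begin{equation}\label{freq}
\frac{\omega_n}{2\pi n}\sim(2\pi n)^2+\sum_{k\ge1}\Omega^{ae}_{2k}\,(2\pi n)^{-2k}.
\end{equation}
\end{proposition}

\section{Properties of paraproducts}\label{appC}

On the support of $\chi$ one has $\langle\alpha+n\rangle\sim\langle n\rangle$. On the support of $1-\chi$ one has $\langle n\rangle+\langle\alpha+n\rangle\lesssim|\alpha|$. On the support of $1-\chi(\alpha,n)-\chi(n,\alpha)$ one has $\langle\alpha\rangle\sim\langle n\rangle$. Young's inequality and the bound $\sum_\alpha|a_\alpha|\lesssim\|a\|_1$ therefore give, for $m,\rho\ge0$,
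\begin{align}
\|T_av\|_m&\lesssim\|a\|_1\|v\|_m,\label{Ta}\\
\|(a-T_a)v\|_m&\lesssim K^{m+1-p}\|a\|_p\|v\|_0\quad\text{if }p\ge m+1\text{ and }v_n=0\text{ for }|n|\le K/2,\label{highpart}\\
\|av-T_av-T_va\|_{m+\rho}&\lesssim\|a\|_{\rho+1}\|v\|_m .\label{bony}
\end{align}
In the same way,
\begin{equation}\label{product}
\|vw\|_m\lesssim\|v\|_m\|w\|_1+\|v\|_0\|w\|_{m+1},\qquad\|vw\|_m\lesssim\|v\|_m\|w\|_1+\|v\|_1\|w\|_m .
\end{equation}
The next lemma is a form of Bony's symbolic calculus \cite{Bony}. We include the proof because the number of derivatives matters in Lemma \ref{compose}.

\begin{lemma}\label{calculus}
Let $l,k\in\Z$, let $\rho\ge0$ be an integer, and let $a,b\in H_\C^{\rho+1}$. For every real $s$, the operator
$$
T_b\px^{-l}T_a\px^{-k}-\sum_{0\le i<\rho}\binom{-l}{i}T_{b\,\px^ia}\,\px^{-l-k-i}
$$
maps $H^s_{0,\C}$ to $H_\C^{s+l+k+\rho}$, with norm at most $C\|a\|_{\rho+1}\|b\|_{\rho+1}$.
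\end{lemma}
\begin{proof}
Write $\nu_n=2\pi\ii n$, and interpret negative powers of $\nu_0$ as $0$. The operator maps $v$ to $\sum\mathfrak m\,b_\beta a_\alpha v_n\,e_{\alpha+\beta+n}$, where $n\ne0$ and
$$
\mathfrak m=\chi(\beta,\alpha+n)\chi(\alpha,n)\,\nu_{\alpha+n}^{-l}\nu_n^{-k}-\chi(\alpha+\beta,n)\sum_{i<\rho}\binom{-l}{i}\nu_\alpha^i\nu_n^{-l-k-i}.
$$
On the support of $\mathfrak m$ one has $\langle\alpha+\beta+n\rangle\sim|n|$. We claim that
$$
|\mathfrak m|\lesssim(\langle\alpha\rangle+\langle\beta\rangle)^\rho|n|^{-l-k-\rho}.
$$
If $|\alpha|+|\beta|\le\e_1|n|/2$, all three cut-offs equal $1$, and the claim is Taylor's formula for $(1+\alpha/n)^{-l}$. Otherwise each term of $\mathfrak m$ satisfies the bound separately. Young's inequality and $\sum\langle\alpha\rangle^\rho|a_\alpha|\lesssim\|a\|_{\rho+1}$ finish the proof.
\end{proof}

\end{document}
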